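# A short elementary proof of the Jansen–Klein–Verschae scheduling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen, Klein and Verschae proved that makespan scheduling on identical machines can be $(1+\varepsilon)$-approximated in time $2^{O((1/\varepsilon)\log^4(1/\varepsilon))}+O(n\log n)$. We give a short, self-contained proof of a stronger bound. It uses no integer programming solver, linear programming, support bound, Steinitz lemma or discrepancy theorem. Apart from standard rounding, it rests on two facts: the sum of two odd numbers is even, and an integer can be built from its binary digits. One further pigeonhole argument proves the structure theorem of the same paper, with a better constant. It also lowers our running time to the best known bound, $2^{O((1/\varepsilon)\log(1/\varepsilon))}+O(n)$.

## 1. Introduction

In the problem $P\|C_{\max}$, we assign $n$ jobs of sizes $p_1,\dots,p_n>0$ to $m$ identical machines. The goal is to minimize the *makespan*, the largest total size on one machine. Let $\mathrm{OPT}$ be the optimal makespan. As in earlier work, running times count arithmetic operations, including rounding to an integer and table access. Logarithms are binary, and $\mathbb N=\{0,1,2,\dots\}$.

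The main result of Jansen, Klein and Verschae [10] is a $(1+\varepsilon)$-approximation in time $2^{O((1/\varepsilon)\log^4(1/\varepsilon))}+O(n\log n)$. We prove it in the following stronger form.

**Theorem A.** *For $0<\varepsilon\le 1/2$, a schedule of makespan at most $(1+\varepsilon)\mathrm{OPT}$ can be computed deterministically in time $2^{O((1/\varepsilon)\log^2(1/\varepsilon))}+O(n)$.*

Section 2 is the complete proof. Section 3, which is not needed for Theorem A, proves the structure theorem of [10] on "thin solutions" (Theorem B). It also removes one more logarithm from the exponent (Theorem C). No proof below invokes a result from the literature. The separate extensions in [10] to related machines and to other objectives are not treated here.

### Previous proofs

The first approximation scheme is due to Hochbaum and Shmoys [7]. Alon et al. [1] gave one whose running time is doubly exponential in $1/\varepsilon$ and has a fixed exponent of $n$. The table lists the schemes for identical machines that reach the bound of [10], with $k=\Theta(1/\varepsilon)$.

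| Source | Order of the exponent | Tools beyond rounding |
|---|---|---|
| Jansen, Klein, Verschae [10] | $k\log^4k$ | thin solutions, the support bound of [5], a dynamic program, Kannan's algorithm |
| Jansen, Rohwedder [11], building on [6] | $k\log^2k$ | the Steinitz lemma or a discrepancy theorem, balanced splitting of solutions, a dynamic program |
| Berndt, Deppert, Jansen, Rohwedder [3] | $k\log k\log\log k$ | partial merging of jobs, the Beck–Fiala theorem, the solver of [11] |
| Jansen [8], December 2026 | $k\log k$ | rounded merges and their error analysis, the Beck–Fiala theorem, the solver of [11] |
| Section 2 | $k\log^2k$ | parity, breadth-first search |
| Sections 2 and 3 | $k\log k$ | the same, and the pigeonhole principle |

The schemes for related machines in [2, 12] also imply the bound of [10]. They go through mixed integer programs.

### What is new

The running times are known. The contribution is the proof, which makes two simplifications.

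1. **Merging can be exact.** Berndt et al. [3] round sizes to a floating-point grid and merge jobs of similar size and equal parity. This stops with up to two jobs in each dyadic interval. Jansen [8] obtains an integer program without configurations by continuing with rounded merges, and then bounds the accumulated error. We show that if each bin is first filled exactly, exact merging never gets stuck (Lemma 1). There is no merging error to analyze.

2. **No structure theorem is needed.** Earlier proofs show that some solution is sparse, or that it splits into balanced halves. But with $d$ sizes, the merge program has at most $d^2$ variables. Hence the binary digits of *any* solution trace a path through a small, known set of vectors, and breadth-first search finds such a path (Lemma 3).

Solving linear equations digit by digit is a classical idea from automata theory [4]. Searching near repeated halves of the right-hand side comes from [11], and doubling is combined with a support bound in [9]. The separation of large and small jobs follows [7].

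## 2. Proof of Theorem A

Assume $m\le n$, since otherwise each job gets its own machine. Put $k=\lceil 3/\varepsilon\rceil$ and

$$F=\{\text{positive integers whose largest odd divisor is at most }2k\}.$$

For a real number $p\ge k$, let $\bar p$ be the least element of $F$ that is at least $p$. Then

$$\bar p\le(1+1/k)\,p. \tag{1}$$

Indeed, choose $i\in\mathbb N$ with $k2^i\le p<2k2^i$. Rounding $p$ up to a multiple of $2^i$ gives an element of $F$ and adds at most $2^i\le p/k$.

We only use sizes in $S=F\cap[1,3k^2]$. Their number is $d=|S|\le 2k(1+\log(3k^2))=O(k\log k)$.

### 2.1 Packing is merging

**Lemma 1.** *If two or more elements of $F$, with repetitions allowed, have their total in $F$, then some two of them have their sum in $F$.*

*Proof.* Powers of two do not affect membership in $F$. After dividing by a common power of two, we may therefore assume that some element is odd.

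If two elements are odd, each is at most $2k$. Their sum is even and at most $4k$, so it lies in $F$. If only one is odd, the total is odd and hence at most $2k$, so any two elements will do. ∎

Consider the following *packing question*. Given $C\in S$ and the number of items of each size in $S$, do the items fit into $m$ bins of capacity $C$?

If their total size exceeds $mC$, the answer is no. Otherwise, add items of size $1$ until the total is exactly $mC$. This does not change the answer, because all sizes are integers. Let $b\in\mathbb N^S$ count the resulting items.

A *merge* replaces two items of sizes $a,a'\in S$ by one item of size $a+a'$, provided that $a+a'\in S$. Let $A$ be the matrix with one column

$$e_a+e_{a'}-e_{a+a'}$$

for each kind of merge, where the $e_a$ are the unit vectors of $\mathbb Z^S$. It has $d$ rows and $N\le d^2$ columns, each of $\ell_1$-norm $3$. Put $v=b-me_C$.

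**Lemma 2.** *The items fit if and only if $Ax=v$ has a solution $x\in\mathbb N^N$. Every such solution has $\sum_jx_j\le mC$.*

*Proof.* Suppose the items fit. Then every bin holds a total of exactly $C\in F$. By Lemma 1, we can keep merging within each bin until a single item of size $C$ remains. If $x$ counts the merges of each kind, then $b-Ax=me_C$.

Conversely, suppose $b-Ax=me_C$. If $x\neq0$, take a merge used by $x$ whose output $a+a'$ is smallest. No merge used by $x$ produces size $a$ or $a'$. So rows $a$ and $a'$ of the equation show that $b$ contains all the items of these sizes that $x$ consumes. Perform this merge once, update $b$, and lower the corresponding entry of $x$ by one. The equation still holds. Repeat until $x=0$. The original items have then been merged into $m$ groups of size $C$, which is a packing.

Finally, adding up the rows of $Ax=v$ gives $\sum_jx_j=\sum_ab_a-m\le mC$. ∎

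### 2.2 Double and add

Let $h=\lceil\log(3k^2n+1)\rceil$. By Lemma 2, all entries of any solution are less than $2^h$. For an integer $s\ge0$, define

$$W_s=\bigl\{w\in\mathbb Z^S:\ \|w-v/2^t\|_1\le 6s\ \text{ for some }t\in\{0,\dots,h-1\}\bigr\}.$$

A *step* either doubles a vector or adds a column of $A$ to it.

**Lemma 3.** *If $v$ can be reached from $0$ by steps, then $Ax=v$ has a solution in $\mathbb N^N$. If it has such a solution with at most $s$ nonzero entries, then $v$ can be reached from $0$ by steps inside $W_s$.*

*Proof.* Both kinds of step preserve the set $\{Ay:y\in\mathbb N^N\}$. This proves the first claim.

For the second, let $x$ be the solution, and put $x^{(t)}=\lfloor x/2^t\rfloor$ entrywise. Thus $x^{(h)}=0$ and $x^{(0)}=x$. For $t=h-1,\dots,0$, pass from $x^{(t+1)}$ to $x^{(t)}$ by doubling and then raising some entries by $1$, one at a time.

Each vector $y$ obtained in round $t$ satisfies $2\lfloor x/2^{t+1}\rfloor\le y\le x/2^t$. So it differs from $x/2^t$ in at most $s$ entries, and by less than $2$ in each. Hence

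$$\|Ay-v/2^t\|_1\le3\,\|y-x/2^t\|_1\le6s.$$

The vectors $Ay$ form the required walk from $0$ to $v$. ∎

Take $s=d^2$. The condition on nonzero entries then holds for every solution, because $N\le d^2$. By Lemmas 2 and 3, **the items fit if and only if breadth-first search from $0$ inside $W_s$ reaches $v$.** The search takes time polynomial in $d$, $h$ and

$$|W_s|\le h\,(12s+1)^d=h\cdot2^{O(d\log d)}.$$

So a packing question with at most $n$ bins can be answered in time

$$2^{O(k\log^2k)}(\log 2n)^{O(1)}. \tag{2}$$

### 2.3 The approximation scheme

Scale the jobs so that $\max\{\max_jp_j,\ \frac1m\sum_jp_j\}=k^2$. Then $\mathrm{OPT}\ge k^2$.

To *fill in* a set of jobs, go through the machines in order, giving jobs to the current machine while its load is below $k^2$. Every job gets placed, since the total size of all jobs is at most $mk^2$. Filling in all the jobs shows that $\mathrm{OPT}\le2k^2$.

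**Step 1: round.** Call a job *large* if $p_j\ge k$, and *small* otherwise. Round each large size $p_j$ up to $\bar p_j\in S$, and list the large jobs by rounded size. This takes constant time per job, by looking up $\lceil p_j\rceil$ in a table of length $k^2$.

**Step 2: choose the capacity.** By asking $d$ packing questions, find the least $C\in S$ such that the rounded large jobs fit into $m$ bins of capacity $C$. Apply (1) first to the large jobs of an optimal schedule, and then to the load bound $(1+1/k)\mathrm{OPT}$. This shows that $C$ exists and that

$$C\le(1+1/k)^2\,\mathrm{OPT}\le(1+\varepsilon)\,\mathrm{OPT}\le3k^2.$$

**Step 3: place the large jobs.** A bin holds at most $3k$ large jobs. So it has at most $(d+1)^{3k}=2^{O(k\log k)}$ possible *contents*, viewed as multisets of rounded sizes. Go through the possible contents in any order. Give each to as many unused machines as possible, subject to the remaining large jobs fitting on the remaining machines.

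The admissible numbers of machines form an interval starting at $0$. Binary search therefore finds the largest with $O(\log 2n)$ packing questions. No large job is left at the end: otherwise a packing of the leftover jobs would use some content, and we could have used that content once more.

**Step 4: fill in the small jobs.** Restore the original sizes, and fill in the small jobs. A machine that receives a small job ends with load below $k^2+k\le(1+\varepsilon)\mathrm{OPT}$. Every other machine has load at most $C\le(1+\varepsilon)\mathrm{OPT}$.

Handling individual jobs and machines takes time $O(n)$. The remaining work consists of $2^{O(k\log k)}\log 2n$ packing questions, so its total cost is again of the form (2). Since $XY\le X^2+Y^2$, that cost is at most

$$2^{O(k\log^2k)}+(\log 2n)^{O(1)}\le 2^{O(k\log^2k)}+O(n).$$

This proves Theorem A. ∎

## 3. Two consequences of the pigeonhole principle

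Write $z'\succ z$ if the first nonzero entry of $z'-z$ is positive; this is the lexicographic order. Let $\operatorname{supp}z$ be the set of indices of the nonzero entries of $z$. For a matrix $M$ with columns $M_j$, the *subset sums of $z$* are the vectors $\sum_{j\in I}M_j$ with $I\subseteq\operatorname{supp}z$.

**Lemma 4.** *If a nonnegative integer vector $z$ has fewer than $2^{|\operatorname{supp}z|}$ distinct subset sums, then there are nonnegative integer vectors $z^+\succ z\succ z^-$ with*

$$z^++z^-=2z\qquad\text{and}\qquad Mz^+=Mz^-=Mz.$$

*In particular, a lexicographically largest nonnegative integer solution of a system $Mz=u$ has $2^{|\operatorname{supp}z|}$ distinct subset sums.*

*Proof.* Two different subsets of $\operatorname{supp}z$ have the same sum. Let $g$ be the difference of their indicator vectors, with the sign chosen so that $g\succ0$. Take $z^\pm=z\pm g$. ∎

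This is the exchange argument of Eisenbrand and Shmonin [5]; see [13] for its lexicographic form. Applying it within a single configuration is the sparsification idea of [10]. Our observation is that one lexicographic choice serves both purposes. This replaces the potential function of [10] and its separate treatment of simple and complex configurations.

### 3.1 Thin solutions

In this subsection, $d$ and $T$ are arbitrary positive integers, $\pi\in\mathbb Z_{>0}^d$, $b\in\mathbb N^d$ and $m\in\mathbb N$. The set of *configurations* is $Q=\{c\in\mathbb N^d:\pi\cdot c\le T\}$. A configuration $c$ is *simple* if $|\operatorname{supp}c|\le\log(T+1)$, and *complex* otherwise. The *configuration program* is

$$\sum_{c\in Q}x_c\,c=b,\qquad\sum_{c\in Q}x_c=m,\qquad x\in\mathbb N^Q.$$

**Theorem B.** *Let $B=2(d+1)\log(4(d+1)T)$. If the configuration program is feasible, it has a solution $x$ such that:*

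1. *if $x_c>1$, then $c$ is simple;*
2. *$|\operatorname{supp}x|\le B$;*
3. *$\sum_{c\text{ complex}}x_c\le B$.*

This is Theorem 1 of [10], except that the bound in part 2 is $2B$ there.

*Proof.* List $Q$ in decreasing lexicographic order. With the coordinates in this order, let $x$ be the lexicographically largest of the finitely many solutions.

Suppose that $c$ is complex and $x_c\ge2$. With respect to the one-row matrix $\pi$, the subset sums of $c$ lie in $\{0,\dots,T\}$, and $T+1<2^{|\operatorname{supp}c|}$. Lemma 4 gives configurations $c^+\succ c\succ c^-$ with $c^++c^-=2c$. Replace two copies of $c$ by $c^+$ and $c^-$. The result is a solution, and the first coordinate that changes is that of $c^+$, which increases. This contradicts the choice of $x$ and proves part 1.

Now put $s=|\operatorname{supp}x|$ and $D=d+1$. The matrix of the program has $D$ rows and entries in $\{0,\dots,T\}$. So Lemma 4 gives $2^s\le(sT+1)^D$. With $r=s/(2D)$, this becomes

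$$4^r\le2DTr+1\le2DT(r+1)\le4DT\cdot2^r.$$

Thus $r\le\log(4DT)$, which is part 2. Part 3 follows from parts 1 and 2. ∎

### 3.2 The best known running time

We return to the notation of Section 2. The following bound was first obtained by Jansen [8], using the Beck–Fiala theorem and the solver of [11]. Here it only requires changing one parameter.

**Theorem C.** *With $W_{7d}$ in place of $W_{d^2}$, the algorithm of Section 2 remains correct and runs in time $2^{O((1/\varepsilon)\log(1/\varepsilon))}+O(n)$.*

*Proof.* We count lattice points as in [2]. For $u\in\mathbb R^d$ and $\rho\in\mathbb N$,

$$\bigl|\{w\in\mathbb Z^d:\|w-u\|_1\le\rho\}\bigr|\le2^d\binom{\rho+d}{d}. \tag{3}$$

Indeed, $w$ is determined by the set $\{i:w_i\ge u_i\}$ together with the nonnegative integers $\lfloor|w_i-u_i|\rfloor$, whose sum is at most $\rho$.

Suppose $Ax=v$ is solvable in $\mathbb N^N$. By Lemma 2 it has finitely many solutions. Let $x$ be the lexicographically largest, and put $s=|\operatorname{supp}x|$. Its subset sums have $\ell_1$-norm at most $3s$. Lemma 4 and (3) give

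$$2^s\le2^d\binom{3s+d}{d}\le\bigl(2e\,(3s/d+1)\bigr)^d.$$

Since $2^r>2e(3r+1)$ for all $r\ge7$, we get $s<7d$. By Lemma 3, searching inside $W_{7d}$ therefore answers the packing question correctly.

By (3) again,

$$|W_{7d}|\le h\,2^d\binom{43d}{d}\le h\,2^{44d}.$$

So the cost (2) of a packing question drops to $2^{O(k\log k)}(\log 2n)^{O(1)}$. The algorithm asks $2^{O(k\log k)}\log 2n$ questions, and the estimate at the end of Section 2.3 gives a total time of $2^{O(k\log k)}+O(n)$. ∎
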